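\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\title{Harmonic differential forms on compact sets of volume zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniform approximation by harmonic differential forms on a compact set $K\subseteq\R^n$ of Lebesgue measure zero. In every degree, a continuous form on $K$ is a limit of harmonic forms as soon as it is a limit of closed forms and a limit of coclosed forms, and the three distances satisfy a sharp Pythagorean inequality. This characterizes the sets of volume zero on which the Hartogs--Rosenthal theorem holds for harmonic forms, and it shows that this property is a bi-Lipschitz invariant.
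\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Hartogs and Rosenthal \cite{HR31}, every continuous function on a compact plane set of area zero is a uniform limit of functions holomorphic near the set. Since $u-iv$ is holomorphic precisely when $u\,dx+v\,dy$ is closed and coclosed, the statement makes sense for differential forms of any degree in any dimension. In this generality it is false: on a flat disc in $\R^3$, a limit of closed $1$-forms has integral zero along the rim. The problem is therefore to determine the forms on a set of volume zero which can be approximated, and the sets on which all forms can. We solve it for all dimensions and degrees.

Let $n\ge2$ and let $K\subseteq\R^n$ be compact. We give $\Lambda^r=\Lambda^r\R^n$ its euclidean norm and write $C_r(K)$ for the space of continuous maps $K\to\Lambda^r$ with the uniform norm $\|\cdot\|_K$. Let $\delta$ be the formal adjoint of the exterior derivative $d$. A smooth form $\omega$ on an open set is \emph{closed} if $d\omega=0$, \emph{coclosed} if $\delta\omega=0$, and \emph{harmonic} if it is both. We denote by
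\[
Z_r(K),\qquad Z_r^*(K),\qquad H_r(K)
\]
the closures in $C_r(K)$ of the restrictions of the forms which are, respectively, closed, coclosed and harmonic in some neighbourhood of $K$. Throughout, $\vol$ is the Lebesgue measure, $1\le r\le n-1$, and
\[
m=\min\{r,n-r\}.
\]

The space $H_r(K)$ was investigated by Presa Sagu\'e and Havin \cite{PH95}, who proved analogues of the theorems of Runge and of Hartogs and Rosenthal. Constructive proofs are due to Malinnikova and Havin \cite{MH97}. In these results area zero is replaced by a smallness condition in dimension $m+1$, which holds for instance if the Hausdorff measure $\Hm^{m+1}(K)$ vanishes. A flat ball of dimension $m+1$ shows that the exponent cannot be raised, but the condition is far from necessary. Much of the related work concerns vector fields, that is, $r=1$; see \cite{Smi93,GK94,HS98,Dub11}. One of its findings is that the problem, unlike the planar one, is not local in $\R^3$.

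For $r=1$ and $r=n-1$ the classical proof still reduces the problem on sets of volume zero to approximation by closed or by coclosed forms (Remark \ref{rmk:one}), and we claim no novelty for this. For $2\le r\le n-2$ we know of no earlier description of $H_r(K)$, and of no necessary and sufficient condition for $H_r(K)=C_r(K)$, valid for all sets of volume zero. The difficulty is that the natural way to make a closed form coclosed is to apply a Hodge projection, and this operator is unbounded for the uniform norm.

Our main result is that $\vol(K)=0$ nevertheless implies
\begin{equation}\label{eq:main}
H_r(K)=Z_r(K)\cap Z_r^*(K).
\end{equation}
More precisely, every $\omega\in C_r(K)$ satisfies
\begin{equation}\label{eq:pyth}
\dist(\omega,H_r(K))^2\le \dist(\omega,Z_r(K))^2+\dist(\omega,Z_r^*(K))^2 .
\end{equation}
It follows that Stokes' theorem is the only obstruction to approximation. In particular, $H_r(K)=C_r(K)$ if and only if $K$ carries no non-zero $m$-dimensional cycle of finite mass which bounds in every neighbourhood of $K$. This condition depends only on the bi-Lipschitz type of the metric space $K$. It holds, whatever the Hausdorff dimension of $K$, if $K$ contains no rectifiable arc.

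The proof is by duality. We show that the two Hodge components of a measure annihilating $H_r(K)$, which a priori are just distributions, are again measures. By a theorem of De Philippis and Rindler \cite{DR16} they are then pointwise orthogonal. We do not obtain a counterpart of Vitushkin's theorem \cite{Vit67} for sets of positive volume. For those we prove an estimate with a logarithmic loss, and we show that \eqref{eq:main} can fail.

Section 2 contains the estimate for singular integrals on which everything rests, and Section 3 the proofs of \eqref{eq:main} and \eqref{eq:pyth}. In Section 4 we characterize the density of harmonic forms and draw geometric consequences, one of them with the help of Smirnov's decomposition of solenoids \cite{Smi93}. Section 5 treats almost harmonic forms and other pairs of differential operators, and Section 6 deals with positive volume.

\section{Singular integrals}

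Let $V$ be a finite-dimensional euclidean space and let $\Dd$ be the space of smooth compactly supported maps $\R^n\to V$. By a measure we mean a $V$-valued Borel measure $\mu$ with compact support. Its variation is $|\mu|$, and $\|\mu\|=|\mu|(\R^n)$.

We fix a smooth even map $p$ from $\R^n\setminus\{0\}$ to the symmetric endomorphisms of $V$ which is homogeneous of degree $0$. In this section $C$ stands for constants depending only on $n$ and $p$. For $\varphi\in\Dd$, let $P\varphi$ be the smooth $V$-valued function with Fourier transform $p\hat\varphi$. For a measure $\mu$, the formula
\[
\pair{P\mu}{\varphi}=\pair{\mu}{P\varphi}
\]
defines the tempered distribution with Fourier transform $p\hat\mu$.

We use two classical facts. First,
\[
P\varphi(x)=c\,\varphi(x)+\mathrm{p.v.}\!\int\Phi(x-y)\varphi(y)\,dy ,
\]
where $c$ is a constant endomorphism and the kernel $\Phi$ has symmetric values, is smooth off the origin, even and homogeneous of degree $-n$, and has mean zero on the unit sphere \cite[Chapter III]{Ste70}. Second, the maximal function
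\[
F(z)=\sup_{t>0}\left(\Big|\int_{|x-z|>t}\Phi(z-x)\,d\mu(x)\Big|+\frac{|\mu|(B(z,t))}{t^n}\right),
\]
where $B(z,t)$ is the closed ball, satisfies
\begin{equation}\label{eq:weak}
\vol\{F>\lambda\}\le C\|\mu\|/\lambda\qquad\text{for all }\lambda>0.
\end{equation}
See \cite[Chapters I and II]{Ste70} and, for the formulation with measures, \cite[Chapter 2]{Tol14}.

We start with the familiar observation that $F$ controls $P\mu$ on bump functions.

\begin{Prop}\label{prop:bump}
If $\psi\in\Dd$ is supported in $B(z,t)$, then
\[
|\pair{P\mu}{\psi}|\le C\,t^{n+1}\|\nabla\psi\|_\infty F(z).
\]
\end{Prop}

\begin{proof}
We normalize $\|\nabla\psi\|_\infty=1/t$. Then $|\psi|\le1$, and $a=\int\psi$ satisfies $|a|\le Ct^n$. For $|x-z|\le2t$ the cancellation of $\Phi$ gives
\[
|P\psi(x)|=\Big|c\,\psi(x)+\int_{B(x,3t)}\Phi(x-y)\big(\psi(y)-\psi(x)\big)\,dy\Big|\le C .
\]
Hence $B(z,2t)$ contributes at most $C|\mu|(B(z,2t))\le Ct^nF(z)$ to $\pair{\mu}{P\psi}$. For $|x-z|>2t$ the mean value inequality gives
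\[
|P\psi(x)-\Phi(z-x)a|\le C\,t^{n+1}|x-z|^{-n-1}.
\]
The integral of $\Phi(z-x)a$ against $\mu$ over this region is at most $|a|F(z)$ in modulus. Splitting the region into dyadic annuli, we bound the integral of the error by
\[
C\,t^{n+1}\sum_{j\ge1}(2^jt)^{-n-1}(2^{j+1}t)^nF(z)\le C\,t^nF(z).\qedhere
\]
\end{proof}

Next we cut an arbitrary test function into bumps whose sizes are adapted to a level set of $F$. This is a version of the Calder\'on--Zygmund decomposition of distributions from the theory of Hardy spaces \cite[Chapter III]{Ste93}.

\begin{Prop}\label{prop:log}
Let $\mu$ be a measure such that $P\mu$ is supported in a compact set $K$. Let $\varphi\in\Dd$ and $\eps,L>0$ satisfy $|\varphi|\le\eps$ on $K$ and $|\nabla\varphi|\le L$ on $\R^n$. Then
\[
|\pair{P\mu}{\varphi}|\le C\|\mu\|\,\eps\log\Big(e+\frac{L\vol(K)^{1/n}}{\eps}\Big).
\]
\end{Prop}

\begin{proof}
We may assume $\|\mu\|=1$. Put $\lambda=(L/\eps)^n$ and $\Omega=\{F>\lambda\}$. By \eqref{eq:weak}, a ball contained in $\Omega$ has radius at most $C\eps/L$. For $0<\eta<\eps/L$ the function
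\[
\rho(y)=\eta+\tfrac14\dist(y,\R^n\setminus\Omega)
\]
is thus Lipschitz with constant $1/4$ and satisfies $\eta\le\rho\le C\eps/L$.

Fix a smooth $\theta:\R^n\to[0,1]$ which is supported in $B(0,1)$ and equals $1$ on $B(0,1/2)$, and set
\[
\theta_y(x)=\rho(y)^{-n}\,\theta\Big(\frac{x-y}{\rho(y)}\Big),\qquad w(x)=\int\theta_y(x)\,dy .
\]
If $x\in\supp\theta_y$, then $\frac34\rho(y)\le\rho(x)\le\frac54\rho(y)$. If $|x-y|\le\rho(x)/4$, then $|x-y|\le\rho(y)/2$ and so $\theta_y(x)=\rho(y)^{-n}$. Therefore the smooth function $w$ satisfies $w\ge1/C$ and $|\nabla w|\le C/\rho$. The test functions $\varphi_y=\theta_y\varphi/w$ depend continuously on $y$, vanish for large $|y|$, and have integral $\varphi$ with respect to $y$. Consequently
\[
\pair{P\mu}{\varphi}=\int\pair{P\mu}{\varphi_y}\,dy .
\]

The integrand is zero unless $B(y,\rho(y))$ meets $K$, and we consider only such $y$. On this ball we have $|\varphi|\le\eps+2L\rho(y)\le C\eps$ and $|\nabla\varphi|\le C\eps/\rho(y)$, whence
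\[
\|\nabla\varphi_y\|_\infty\le C\eps\,\rho(y)^{-n-1}.
\]
If $y\in\Omega$, there is $z\notin\Omega$ with $|z-y|\le4\rho(y)$, and Proposition \ref{prop:bump} with $t=5\rho(y)$ bounds the integrand by $C\eps\lambda$. If $y\notin\Omega$, then $\rho(y)=\eta$, so that $y$ lies in $K_\eta=\{x:\dist(x,K)\le\eta\}$. In this case Proposition \ref{prop:bump} with $z=y$ and $t=\eta$ gives the bound $C\eps F(y)=C\eps\min\{F(y),\lambda\}$. Using \eqref{eq:weak} twice, we obtain
\begin{align*}
|\pair{P\mu}{\varphi}|&\le C\eps\Big(\lambda\vol(\Omega)+\int_{K_\eta}\min\{F(y),\lambda\}\,dy\Big)\\
&\le C\eps\Big(1+\int_0^\lambda\min\{\vol(K_\eta),1/s\}\,ds\Big)\\
&\le C\eps\big(1+\log(1+\lambda\vol(K_\eta))\big).
\end{align*}
It remains to let $\eta\to0$ and to insert the value of $\lambda$.
\end{proof}

If $\vol(K)=0$, the number $L$ disappears from the estimate, which then says that $|\pair{P\mu}{\varphi}|\le C\|\mu\|\|\varphi\|_K$. Riesz's representation theorem thus yields the following.

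\begin{Thm}\label{thm:measure}
If $\mu$ is a measure and $P\mu$ is supported in a compact set of volume zero, then $P\mu$ is a measure.
\end{Thm}

The principle behind this, that a weak type bound combined with information about almost everywhere values can force a distribution to be a measure, is not new. For harmonic functions and martingales compare \cite{Ale81,Gun81}, and see \cite{Car26} for a recent endpoint estimate of Korn type.

\section{Approximation}

We now take $V=\Lambda^r$. For $\xi\neq0$, the kernel of the exterior product $a\mapsto\xi\wedge a$ equals the range of the exterior product with $\xi$ on $\Lambda^{r-1}$. It is therefore the orthogonal complement of the kernel of the interior product $a\mapsto\xi\lrcorner\,a$. Let $p(\xi)$ be the orthogonal projection onto the first kernel and $q(\xi)=1-p(\xi)$ the one onto the second. Section 2 applies to both multipliers. The corresponding operators $P$ and $Q$ are the Hodge projections, and they satisfy
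\begin{equation}\label{eq:hodge}
P+Q=1,\qquad dP=0,\qquad \delta Q=0
\end{equation}
on test forms and on measures.

A form defined near $K$ can be multiplied by a cut-off function, so it is enough to use forms from $\Dd$ in the definitions of $Z_r(K)$, $Z_r^*(K)$ and $H_r(K)$. The first step is formal. In the language of \cite{PH95} it concerns the Coulomb and Biot--Savart parts of an annihilating measure.

\begin{Prop}\label{prop:split}
Let $K$ be any compact set, let $\mu$ be a measure on $K$ which annihilates $H_r(K)$, and let $\varphi\in\Dd$. Then $\pair{P\mu}{\varphi}=0$ if $\varphi$ is coclosed near $K$, and $\pair{Q\mu}{\varphi}=0$ if $\varphi$ is closed near $K$. In particular, $P\mu$ and $Q\mu$ are supported in $K$.
\end{Prop}

\begin{proof}
By \eqref{eq:hodge} we have $dP\varphi=0$ and $\delta P\varphi=\delta\varphi$. If $\varphi$ is coclosed near $K$, then $P\varphi$ is harmonic near $K$, and so $\pair{P\mu}{\varphi}=\pair{\mu}{P\varphi}=0$. The argument for $Q$ is symmetric. Both statements apply to test forms whose support does not meet $K$.
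\end{proof}

\begin{Rmk}\label{rmk:one}
Let $r=1$ and let $E$ be the usual fundamental solution of $-\Delta$. Then $P\mu=dG$ for the locally integrable function $G=\delta(E*\mu)$. It vanishes at every $x\notin K$, because $dE(\cdot-x)$ is harmonic near $K$. If $\vol(K)=0$, we get $P\mu=0$ and hence $H_1(K)=Z_1(K)$ without using Section 2. This is the classical argument, and the Hodge star $*$ transfers it to $r=n-1$. In the other degrees both $P\mu$ and $Q\mu$ can be non-zero, as in Example \ref{ex:sharp} below.
\end{Rmk}

Theorem \ref{thm:measure} and Proposition \ref{prop:split} already suffice for \eqref{eq:main}. The sharp constant comes from the following case of \cite[Theorem 1.1]{DR16}.

\begin{Thm}[De Philippis, Rindler]\label{thm:DR}
Let $A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$ have constant matrix coefficients, and put $A(\xi)=\sum_{|\alpha|=k}A_\alpha\xi^\alpha$. Let $\nu$ be a vector measure with $A\nu=0$ which is singular with respect to the Lebesgue measure. Then, for $|\nu|$-almost every $x$, there is $\xi\neq0$ with $A(\xi)\frac{d\nu}{d|\nu|}(x)=0$.
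\end{Thm}

\begin{Prop}\label{prop:orth}
Let $\vol(K)=0$ and let $\mu$ be a measure on $K$ which annihilates $H_r(K)$. Then $P\mu$ and $Q\mu$ are measures on $K$ which annihilate $Z_r^*(K)$ and $Z_r(K)$, respectively, and
\[
|P\mu-Q\mu|=|\mu| .
\]
\end{Prop}

\begin{proof}
All assertions but the last follow from Proposition \ref{prop:split} and Theorem \ref{thm:measure}. The pair $\nu=(P\mu,Q\mu)$ is a singular measure with values in $\Lambda^r\times\Lambda^r$. By \eqref{eq:hodge} it lies in the kernel of the first order operator $(\nu_1,\nu_2)\mapsto(d\nu_1,\delta\nu_2)$. Let $(a,b)$ be its density with respect to $|\nu|$. At almost every point, Theorem \ref{thm:DR} provides a single $\xi\ne0$ for which both $\xi\wedge a=0$ and $\xi\lrcorner\,b=0$. Thus $a$ and $b$ are orthogonal, so that $|a-b|=|a+b|$. These two functions are the densities of $|P\mu-Q\mu|$ and $|\mu|$.
\end{proof}

This leads to the central result. It is a pointwise relative of the hypercircle identity of Prager and Synge \cite{PS47}, which concerns the $L^2$-norm.

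\begin{Thm}\label{thm:circle}
Let $\vol(K)=0$, $\alpha\in Z_r(K)$, $\beta\in Z_r^*(K)$ and $\eps>0$. Then there is a form $h$, harmonic near $K$, such that
\begin{equation}\label{eq:circle}
\Big|h(x)-\frac{\alpha(x)+\beta(x)}2\Big|<\frac{|\alpha(x)-\beta(x)|}2+\eps\qquad\text{for all }x\in K.
\end{equation}
\end{Thm}

\begin{proof}
Put $\zeta=(\alpha+\beta)/2$ and $R=|\alpha-\beta|/2$. The forms $h\in C_r(K)$ which satisfy \eqref{eq:circle} make up a non-empty open convex set. Suppose that it contains no restriction of a harmonic form. The Hahn--Banach theorem then gives a measure $\mu\ne0$ on $K$ which annihilates $H_r(K)$ and is positive on this set. Taking the infimum over the set, we find
\[
\pair{\mu}{\zeta}\ge\int(R+\eps)\,d|\mu| .
\]
On the other hand, $\pair{Q\mu}{\alpha}=\pair{P\mu}{\beta}=0$ by Proposition \ref{prop:orth}, and hence
\[
\pair{\mu}{\zeta}=\tfrac12\pair{P\mu}{\alpha}+\tfrac12\pair{Q\mu}{\beta}=\tfrac12\pair{P\mu-Q\mu}{\alpha-\beta}\le\int R\,d|\mu| .
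\]
This contradicts $\mu\neq0$.
\end{proof}

\begin{Thm}\label{thm:main}
If $\vol(K)=0$, then \eqref{eq:pyth} holds for every $\omega\in C_r(K)$. In particular, $H_r(K)=Z_r(K)\cap Z_r^*(K)$.
\end{Thm}

\begin{proof}
For $\alpha\in Z_r(K)$, $\beta\in Z_r^*(K)$ and $\eps>0$ we take $h$, $\zeta$ and $R$ as above. At each point of $K$ we have $|\omega-h|\le|\omega-\zeta|+R+\eps$ and, by the parallelogram law,
\[
(|\omega-\zeta|+R)^2\le2|\omega-\zeta|^2+2R^2=|\omega-\alpha|^2+|\omega-\beta|^2 .
\]
This proves \eqref{eq:pyth} and thus $Z_r(K)\cap Z_r^*(K)\subseteq H_r(K)$. The reverse inclusion is trivial.
\end{proof}

Equality can occur in \eqref{eq:pyth} for any prescribed values of the two distances on the right.

\begin{Ex}\label{ex:sharp}
Let $K$ be the closed unit ball of $\R^3\times\{0\}\subseteq\R^4$ and let $S$ be its boundary $2$-sphere. The forms
\begin{align*}
\sigma&=x_1\,dx_2\wedge dx_3+x_2\,dx_3\wedge dx_1+x_3\,dx_1\wedge dx_2,\\
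*\sigma&=(x_1\,dx_1+x_2\,dx_2+x_3\,dx_3)\wedge dx_4
\end{align*}
are pointwise orthogonal and have norm $|x|$ on $K$. The second is closed, so the first is coclosed. For $s,t\ge0$, the distances of $\omega=s\sigma+t\,{*\sigma}$ to $Z_2(K)$ and $Z_2^*(K)$ are therefore at most $s$ and $t$.

If $h$ is harmonic near $K$, then $\int_Sh=\int_S*h=0$ by Stokes' theorem. As $\sigma$ is the area form of $S$, the mean value of $\pair{\omega-h}{\omega}$ over $S$ equals $s^2+t^2$. Since $|\omega|^2=s^2+t^2$ on $S$, we conclude that $\|\omega-h\|_K^2\ge s^2+t^2$.
\end{Ex}

\section{Density of harmonic forms}

Theorem \ref{thm:main} removes the potential theory from the problem, because the spaces $Z_k(K)$ have a homological description. We identify $k$-dimensional currents with $\Lambda^k$-valued distributions. The boundary operator is then $\delta$, the compactly supported currents of finite mass are the measures, and a measure $T$ is a \emph{normal current} if $\delta T$ is a measure too. For a multi-index $I$, the contraction $T\llcorner dx_I$ is the current $\varphi\mapsto\pair{T}{dx_I\wedge\varphi}$. Contraction commutes with $\delta$ up to sign.

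We call a $\Lambda^k$-valued measure $T$ on $K$ a \emph{bounding $k$-cycle of $K$} if, for every open $U\supseteq K$, it is the boundary of a current with compact support in $U$.

\begin{Prop}\label{prop:cycles}
Let $K$ be compact and $1\le k\le n-1$.
\begin{enumerate}[(a)]
\item $Z_k(K)$ consists of the forms annihilated by all bounding $k$-cycles of $K$.
\item Every bounding $(n-1)$-cycle of $K$ equals $*du$ for a function $u$ of bounded variation which vanishes outside $K$. Hence $Z_{n-1}(K)=C_{n-1}(K)$ if $\vol(K)=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
By de Rham's theorem \cite[Chapter IV]{dR84}, a current with compact support in an open set $U$ is the boundary of a current with compact support in $U$ if and only if it vanishes on all smooth closed forms on $U$. So the bounding $k$-cycles are exactly the measures on $K$ which annihilate $Z_k(K)$, and (a) follows from the Hahn--Banach theorem.

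In (b), for each $U$ the cycle equals $*du$ for a scalar distribution $u$ with compact support in $U$. A compactly supported distribution is determined by its gradient. Thus $u$ does not depend on $U$ and is supported in $K$. As its gradient is a measure, it is a function of bounded variation.
\end{proof}

We can now answer both questions from the introduction.

\begin{Thm}\label{thm:HR}
Let $\vol(K)=0$. A form $\omega\in C_r(K)$ belongs to $H_r(K)$ if and only if $\omega$ is annihilated by all bounding $r$-cycles of $K$ and $*\omega$ by all bounding $(n-r)$-cycles of $K$. Moreover, with $m=\min\{r,n-r\}$, the following are equivalent:
\begin{enumerate}[(a)]
\item $H_r(K)=C_r(K)$.
\item $Z_m(K)=C_m(K)$.
\item $K$ has no non-zero bounding $m$-cycle.
\end{enumerate}
\end{Thm}

\begin{proof}
The Hodge star maps $Z_r^*(K)$ onto $Z_{n-r}(K)$. The first statement thus follows from Theorem \ref{thm:main} and Proposition \ref{prop:cycles}, and the latter also shows that (b) and (c) are equivalent.

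By Theorem \ref{thm:main}, (a) means that $Z_k(K)=C_k(K)$ for both $k=r$ and $k=n-r$. It remains to see that this equality passes from $k$ to $k+1$. This holds because every continuous $(k+1)$-form is a sum of forms $dx_i\wedge\omega_i$ with $\omega_i\in C_k(K)$, and multiplication by $dx_i$ maps $Z_k(K)$ into $Z_{k+1}(K)$.
\end{proof}

In particular, if harmonic vector fields are dense on a set of volume zero, then so are harmonic forms of every degree $1\le r\le n-1$. Harmonicity is destroyed even by linear changes of variables, so the next consequence is not visible from the definitions.

\begin{Thm}\label{thm:bilip}
Let $K\subseteq\R^n$ and $K'\subseteq\R^{n'}$ be compact sets of volume zero which are bi-Lipschitz equivalent as metric spaces. If $\min\{r,n-r\}=\min\{r',n'-r'\}$, then $H_r(K)=C_r(K)$ if and only if $H_{r'}(K')=C_{r'}(K')$.
\end{Thm}

\begin{proof}
Extend a bi-Lipschitz bijection $K\to K'$ and its inverse to Lipschitz maps $f:\R^n\to\R^{n'}$ and $g:\R^{n'}\to\R^n$. Let $T\neq0$ be a bounding $m$-cycle of $K$. It is normal because $\delta T=0$. By \cite[4.1.14 and 4.1.15]{Fed69}, the push-forward $f_\#T$ is a normal current supported in $K'$, it is the limit of $(f_j)_\#T$ for mollifications $f_j$ of $f$, and
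\[
g_\#f_\#T=(g\circ f)_\#T=T,
\]
since $g\circ f$ is the identity on the support of $T$. Hence $f_\#T\ne0$.

If a test form $\varphi$ is closed near $K'$, then $f_j^*\varphi$ is closed near $K$ for large $j$. Therefore $\pair{f_\#T}{\varphi}=\lim_j\pair{T}{f_j^*\varphi}=0$, and $f_\#T$ is a bounding $m$-cycle of $K'$. We conclude by symmetry and Theorem \ref{thm:HR}.
\end{proof}

To verify the criterion in concrete cases we use the following part of \cite[Theorem A]{Smi93}. Here $T_\gamma$ is the current of integration along the path $\gamma$.

\begin{Thm}[Smirnov]\label{thm:smirnov}
Let $T$ be a $\Lambda^1$-valued measure with $\delta T=0$. Then there is a positive measure $\nu$ on the set of non-constant Lipschitz paths in $\supp T$ such that $T=\int T_\gamma\,d\nu(\gamma)$ and $|T|=\int|T_\gamma|\,d\nu(\gamma)$.
\end{Thm}

Condition (a) below is a smallness condition of the kind known from \cite{PH95,MH97}. We include it to show how it fits into Theorem \ref{thm:HR}. Condition (b) does not restrict the dimension of $K$.

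\begin{Prop}\label{prop:crit}
Let $\vol(K)=0$. Each of the following implies $H_r(K)=C_r(K)$.
\begin{enumerate}[(a)]
\item For a dense set of linear maps $\pi:\R^n\to\R^{m+1}$, the image $\pi(K)$ has Lebesgue measure zero. This is the case if $\Hm^{m+1}(K)=0$.
\item All non-constant rectifiable paths in $K$ lie in one Borel set $N$ with $\Hm^m(N)=0$. This is the case if there are no such paths.
\end{enumerate}
\end{Prop}

\begin{proof}
Assume (a) and let $\psi$ be a smooth $m$-form on $\R^{m+1}$. If $\pi(K)$ is a null set, then $\psi\in Z_m(\pi(K))$ by Proposition \ref{prop:cycles}(b), and so $\pi^*\psi\in Z_m(K)$. By continuity this holds for all linear $\pi$. The forms $\cos\pair{\xi}{x}\,dx_I$ and $\sin\pair{\xi}{x}\,dx_I$ with $|I|=m$ are such pull-backs, and they span a dense subspace of $C_m(K)$. Thus $Z_m(K)=C_m(K)$.

Assume (b) and let $T$ be a bounding $m$-cycle of $K$. For $|I|=m-1$, Theorem \ref{thm:smirnov} applies to $T\llcorner dx_I$ and shows that this measure is concentrated on $N$. Up to sign, each component of $T$ is a component of one of these contractions. Hence $T$ is concentrated on $N$. The variation of a normal $m$-dimensional current vanishes on $\Hm^m$-null sets \cite[4.1.21]{Fed69}, so $T=0$.

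In both cases Theorem \ref{thm:HR} gives the assertion.
\end{proof}

\begin{Ex}
Let $\Gamma\subseteq\R^2$ be a self-similar Koch arc of dimension $s\in(3/2,2)$, and let $K=\Gamma\times\Gamma\subseteq\R^4$. This topological square has volume zero and contains no non-constant rectifiable path, so $H_2(K)=C_2(K)$. Its Hausdorff dimension is at least $2s>3=m+1$. By the projection theorem \cite[Chapter 9]{Mat95}, almost all of its projections to $3$-planes have positive measure.
\end{Ex}

\section{Related approximation problems}

For vector fields in $\R^3$, Dubashinskiy \cite{Dub11} compared harmonic approximation with a weaker notion and showed that the two differ. In our setting, let $\widetilde H_r(K)$ be the set of uniform limits on $K$ of sequences of smooth $r$-forms $\varphi_j$ with $\|d\varphi_j\|_K+\|\delta\varphi_j\|_K\to0$. Theorem \ref{thm:measure} also settles the density of these \emph{almost harmonic} forms on sets of volume zero.

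\begin{Thm}
Let $\vol(K)=0$. Then $\widetilde H_r(K)=C_r(K)$ if and only if $K$ supports no non-zero normal current of dimension $m+1$.
\end{Thm}

\begin{proof}
Using the Hodge star we may assume $r=m$. A form $\omega$ lies in $\widetilde H_r(K)$ if and only if $(\omega,0,0)$ lies in the closure of $\{(\varphi,d\varphi,\delta\varphi):\varphi\in\Dd\}$ in $C_r(K)\times C_{r+1}(K)\times C_{r-1}(K)$. By the Hahn--Banach theorem, $\widetilde H_r(K)\ne C_r(K)$ if and only if there are measures $\mu$, $\sigma$, $\tau$ on $K$, of degrees $r$, $r+1$, $r-1$, with
\[
0\neq\mu=\delta\sigma+d\tau .
\]

Suppose that they exist. Taking Fourier transforms we see that $P\mu=d\tau$ and $Q\mu=\delta\sigma$. These distributions are supported in $K$, so they are measures by Theorem \ref{thm:measure}. Thus $\sigma$ and $*\tau$ are normal currents of dimensions $r+1$ and $n-r+1$, and one of them is non-zero. Both dimensions are at least $m+1$, and a suitable contraction is a non-zero normal current of dimension $m+1$.

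Conversely, let $\sigma\ne0$ be a normal current of dimension $r+1$ supported in $K$. If $\delta\sigma=0$, then $\delta(x_i\sigma)=-\sigma\llcorner dx_i$ is non-zero for some $i$, and we replace $\sigma$ by $x_i\sigma$. We can then take $\mu=\delta\sigma$ and $\tau=0$.
\end{proof}

Section 3 used very little about $d$ and $\delta$. Let $A$ and $B$ be homogeneous differential operators with constant real coefficients acting on $V$-valued functions. We write $N_A(K)$, $N_B(K)$ and $N_{A,B}(K)$ for the closures in $C(K,V)$ of the smooth solutions, near $K$, of $Au=0$, of $Bu=0$, and of both equations.

\begin{Thm}
Assume that $\ker A(\xi)$ is the orthogonal complement of $\ker B(\xi)$ for every $\xi\neq0$. If $\vol(K)=0$, then every $u\in C(K,V)$ satisfies
\[
\dist(u,N_{A,B}(K))^2\le\dist(u,N_A(K))^2+\dist(u,N_B(K))^2 .
\]
\end{Thm}

\begin{proof}
The ranks of $A(\xi)$ and $B(\xi)$ are lower semicontinuous and add up to $\dim V$, so they are locally constant on $\R^n\setminus\{0\}$. The orthogonal projections $p(\xi)$ onto $\ker A(\xi)$ and $q(\xi)$ onto $\ker B(\xi)$ are therefore smooth. They are even and homogeneous of degree $0$, and the associated operators satisfy $P+Q=1$, $AP=0$ and $BQ=0$.

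With these identities in place of \eqref{eq:hodge}, the proofs of Propositions \ref{prop:split} and \ref{prop:orth} and of Theorems \ref{thm:circle} and \ref{thm:main} carry over. The only adjustment concerns Theorem \ref{thm:DR}. If the orders of $A$ and $B$ differ by $j$, we first compose the operator of lower order with $\nabla^j$, which does not change the kernel of its symbol.
\end{proof}

The theorem applies, for instance, to $\bar\partial$ and its formal adjoint on $(0,q)$-forms. It also applies in linear elasticity with a positive definite elasticity tensor $\mathbb C$. There $V$ is the space of symmetric matrices with the scalar product $\pair{\mathbb Ce}{e'}$, $A$ is the Saint-Venant compatibility operator, and $Be=\operatorname{div}(\mathbb Ce)$.

\section{The case of positive volume}

For arbitrary compact sets our method gives the following substitute for Theorem \ref{thm:circle}.

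\begin{Thm}
Let $K$ be compact, and let $\alpha,\beta\in\Dd$ be $r$-forms such that $\alpha$ is closed and $\beta$ is coclosed near $K$. Let $\eps,L>0$ satisfy $|\alpha-\beta|\le\eps$ on $K$ and $|\nabla(\alpha-\beta)|\le L$ on $\R^n$. Then
\[
\dist(\alpha,H_r(K))\le C\eps\log\Big(e+\frac{L\vol(K)^{1/n}}{\eps}\Big),
\]
where $C$ depends only on $n$.
\end{Thm}

\begin{proof}
The distance is the supremum of $\pair{\mu}{\alpha}$ over the measures $\mu$ on $K$ with $\|\mu\|\le1$ which annihilate $H_r(K)$. For these, Proposition \ref{prop:split} shows that $P\mu$ is supported in $K$ and that $\pair{\mu}{\alpha}=\pair{P\mu}{\alpha-\beta}$. Now apply Proposition \ref{prop:log}.
\end{proof}

Some loss is unavoidable, even for sets without interior points. The planar part of our last example is a Swiss cheese construction from standard ingredients.

\begin{Ex}
For all $n\ge2$ and $1\le r\le n-1$ there is a nowhere dense compact set $K\subseteq\R^n$ with $H_r(K)\neq Z_r(K)\cap Z_r^*(K)$.
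\end{Ex}

\begin{proof}
We begin with $n=2$ and write $\gamma$ for analytic capacity. Let $X$ be a copy of the four-corner Cantor set in the open unit square. Then $\gamma(X)=0$ by \cite{Gar70}, and $X$ carries a probability measure $\nu$ with $\nu(B(x,t))\le Ct$ for all balls. The latter implies $\int|f|\,d\nu\le C\int|\nabla f|$ for all test functions $f$, see \cite{MZ77}. Let $f$ be smooth and zero on $X$, with mean value $\bar f$ over the unit square. Applying the inequality to a cut-off of $f-\bar f$ and using Poincar\'e's inequality, we bound $|\bar f|$ by a multiple of the integral of $|\nabla f|$ over the square. If $X_W$ is the rescaled copy of $X$ in a dyadic square $W$ of side $2^{-j}$, we thus have
\begin{equation}\label{eq:poinc}
\int_W|f|\le C2^{-j}\int_W|\nabla f|\qquad\text{for smooth $f$ vanishing on }X_W .
\end{equation}

Each $X_W$ has open neighbourhoods of arbitrarily small capacity. By Tolsa's theorem \cite{Tol03} that $\gamma(\bigcup U_i)\le C\sum\gamma(U_i)$ for sequences of Borel sets, there is an open set $U$ which contains all $X_W$ and has $\gamma(U)<1$. Let $D$ be the open unit disc. The compact set $K_0=\overline D\setminus U$ is nowhere dense. If the functions holomorphic near $K_0$ were dense in the continuous functions on $K_0$, Vitushkin's theorem \cite{Vit67} would give $\gamma(D\setminus K_0)=\gamma(D)=1$. As this is not so, there is $\omega_0\in C_1(K_0)\setminus H_1(K_0)$.

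Now let $u$ be of bounded variation and zero outside $K_0$. For fixed $j$, sufficiently fine mollifications of $u$ vanish on all $X_W$ with $W$ of side $2^{-j}$. Summing \eqref{eq:poinc} over these squares gives $\int|u|\le C2^{-j}\|du\|$, and therefore $u=0$. By Proposition \ref{prop:cycles} we have $Z_1(K_0)=C_1(K_0)$, and the Hodge star gives $Z_1^*(K_0)=C_1(K_0)$. This settles the planar case.

For $n\ge3$ we put $K=K_0\times[0,1]^{n-2}$ and $\omega=\omega_0\wedge dx_J$, where $J=\{3,\dots,r+1\}$ is empty if $r=1$. Multiplication by $dx_J$ turns closed planar $1$-forms into closed $r$-forms and coclosed ones into coclosed ones. Hence $\omega\in Z_r(K)\cap Z_r^*(K)$.

Suppose that $h=\sum h_I\,dx_I$ is harmonic near $K$ with $\|h-\omega\|_K\le\eps$. For $i=1,2$ let $f_i$ be its coefficient of $dx_i\wedge dx_J$. The equations $dh=0$ and $\delta h=0$ express $\partial_1f_2-\partial_2f_1$ and $\partial_1f_1+\partial_2f_2$ as sums of terms $\pm\partial_lh_I$ with $l\ge3$. Fix a test function $\chi$ of the variable $x''\in(0,1)^{n-2}$ with integral $1$, and set $g_i=\int f_i\chi\,dx''$. Since $\omega$ does not depend on $x''$, we have
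\[
\Big|\int\partial_lh_I\,\chi\,dx''\Big|=\Big|\int(h_I-\omega_I)\,\partial_l\chi\,dx''\Big|\le C\eps\qquad\text{on }K_0 .
\]
So $g_1\,dx_1+g_2\,dx_2$ is within $\eps$ of $\omega_0$ on $K_0$, and $g=g_1-ig_2$ satisfies $|\bar\partial g|\le C\eps$ on a small bounded neighbourhood of $K_0$. Subtracting the Cauchy transform of $\bar\partial g$ over this neighbourhood makes $g$ holomorphic there and changes it by at most $C\eps$. Thus $\dist(\omega_0,H_1(K_0))\le C\eps$. This bounds $\eps$ from below, and so $\omega\notin H_r(K)$.
\end{proof}

\end{document}
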